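\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\PAS}{\mathcal P(A,\cS)}
\newcommand{\PA}{P_{A,\cS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1:}\ }

\title{Compatibility and Schur complements:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a bounded positive operator on a Hilbert space and $\cS$ a closed
subspace. The pair $(A,\cS)$ is compatible if some bounded projection $Q$ onto
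$\cS$ satisfies $AQ=Q^*A$. Corach, Maestripieri and Stojanoff characterized
this property by means of the shorted operator and, when $R(A)$ is closed, by
the closedness of any one of five subspaces. We give short, self-contained
proofs. The closed range theorem for compatible pairs is reduced to one
application of Riesz' theorem, some identities between subspaces, and the
replacement of $(A,\cS)$ by $(P_\cS,R(A))$. No factorization theorem and no
duality theorem for closed ranges or closed sums is needed.
\end{abstract}

\section{Introduction}

Let $\cH$ be a Hilbert space, $L(\cH)$ its algebra of bounded operators and
$\cQ$ the set of idempotents of $L(\cH)$, which we call projections. A
selfadjoint $A\in L(\cH)$ defines the form $\ip\xi\eta_A=\ip{A\xi}\eta$. For a
closed subspace $\cS$, with orthogonal projection $P$, put
$$
\PAS=\{Q\in\cQ:\ R(Q)=\cS,\ AQ=Q^*A\}.
$$
Such projections were studied by Hassi and Nordstr\"om \cite{HN}, and then by
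Corach, Maestripieri and Stojanoff \cite{CMS1}, who called the pair $(A,\cS)$
\emph{compatible} when $\PAS\neq\emptyset$.

The main result of \cite{CMS1} is the characterization of compatibility for
$A\ge0$, and it has two parts. If $R(A)$ is closed, compatibility is equivalent
to the closedness of each one of
$$
R(PAP),\qquad \cS+\ker A,\qquad R(PA),\qquad \cS^\perp+R(A),\qquad A(\cS)
$$
(\cite[Theorem 6.2]{CMS1}; we use the numbering of the arXiv version). Without
this hypothesis, and in particular for injective $A$, it is described through
the Schur complement of $A$
\cite[Proposition 4.2, Corollary 4.3, Proposition 5.5]{CMS1}. We prove both
parts in full. All the statements below are known, and our purpose is to
simplify their proofs.

The original proof of the first part combines five ingredients: a lemma on
$R(PAP)$ obtained from lower bounds \cite[Lemma 6.1]{CMS1}; Douglas'
factorization theorem \cite{Do}; a range inclusion for positive block matrices
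\cite{AT}; the duality theorem for closed sums of subspaces \cite{De}; and
Banach's theorem that $R(C)$ and $R(C^*)$ are closed simultaneously. The
closest later treatment that we know is \cite[Section 3]{CMS4}. It handles
$R(PAP)$ by comparison with $A^{1/2}P$ and $PA^2P$, and it also relies on the
theorems of Douglas and Banach. Our proof uses none of these five ingredients,
and no square roots or operator comparisons. The point is that, once
$Q\in\PAS$ exists, $Q^*$ is a projection which leaves $R(A)$ invariant, and
this exhibits $A(\cS)$ and $\cS^\perp+R(A)$ as closed subspaces. The way back
from $\cS^\perp+R(A)$ to $\cS+\ker A$ is then an instance of what has already
been proved, for the pair $(P,R(A))$.

The paper is arranged as follows.

Section 2 fixes the notation and lists the textbook facts that we use.

Section 3 contains the basic criterion $\cH=\cS+A^{-1}(\cS^\perp)$.

Section 4 deals with the Schur complement and includes the injective case. The
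criteria are deduced from the fact that the shorted operator is $0$ on $\cS$
and agrees with $A$ on $A^{-1}(\cS^\perp)$ (see Theorem \ref{schur}).

Section 5 treats operators with closed range (see Theorem \ref{closed}). It is
independent of Section 4 and can be read right after Lemma \ref{basic}.

In Section 6 we recover the norm formula of \cite[Theorem 7.4]{CMS1}, where
$A$ is an orthogonal projection.

\section{Preliminaries}

We write $R(C)$ for the range of $C$, $P_\cW$ for the orthogonal projection
onto a closed subspace $\cW$, and $C^{-1}(\cW)$ for a preimage. Throughout,
$\cS$ is a closed subspace of the complex Hilbert space $\cH$, $P=P_\cS$,
$A=A^*\in L(\cH)$, and
$$
\cK=A^{-1}(\cS^\perp)=\ker PA,\qquad \cN=\cS\cap\cK .
$$
Thus $\cK$ consists of the vectors which are $A$-orthogonal to $\cS$. It is
closed and contains $\ker A$. For $A\ge0$ let $\|\xi\|_A=\ip\xi\xi_A^{1/2}$. By
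the Cauchy--Schwarz inequality, $\|\xi\|_A=0$ if and only if $A\xi=0$, so in
this case $\cN=\cS\cap\ker A$.

Besides Riesz' representation theorem, we use the bounded inverse theorem in
the following two forms.
\begin{enumerate}
\item[(a)] If $\cH$ is the direct sum of two closed subspaces, the projection
onto one of them along the other is bounded.
\item[(b)] If $A\ge0$ has closed range, it restricts to a positive invertible
operator on $R(A)=(\ker A)^\perp$. Hence $\|\cdot\|_A$ and $\|\cdot\|$ are
equivalent norms on $R(A)$.
\end{enumerate}

\section{Compatible pairs, general facts}

The next lemma is contained in \cite[Proposition 3.3]{CMS1}. The argument for
$1\leftrightarrow2$ is essentially the one given there. Condition 3, obtained
there from Douglas' theorem, needs only linear algebra.

\begin{lem}\label{basic}
For a selfadjoint $A$, the following are equivalent:
\begin{enumerate}
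\item $(A,\cS)$ is compatible.
\item $\cS+\cK=\cH$.
\item $R(PA)=R(PAP)$.
\end{enumerate}
Moreover, $R(1-Q)\subseteq\cK$ for every $Q\in\PAS$.
\end{lem}

\begin{proof}
{\bf 1 $\to$ 2:} If $Q\in\PAS$, then $PA(1-Q)=P(1-Q)^*A=0$, because $(1-Q)P=0$.
So $R(1-Q)\subseteq\cK$, and $\cH=\cS+\cK$.

\step{2 $\to$ 1} The space $\cH$ is the direct sum of $\cS$ and
$\cK\ominus\cN$. The projection $Q$ onto $\cS$ along $\cK\ominus\cN$ is bounded
by (a). Since $A(\cK)\subseteq\cS^\perp=\ker Q^*$, we have $Q^*A(1-Q)=0$. Thus
$Q^*A=Q^*AQ$ is selfadjoint, that is, $Q^*A=AQ$.

\step{2 $\leftrightarrow$ 3} As $\cK=\ker PA$, both conditions say that
$PA(\cH)=PA(\cS)$.
\end{proof}

\begin{rem}
We denote by $\PA$ the projection just constructed. It maps $\cS^\perp$ into
$\cS\ominus\cN$, so it is the distinguished projection of
\cite[Definition 3.5]{CMS1}. The proof shows that a projection onto $\cS$ lies
in $\PAS$ exactly when its kernel is contained in $\cK$. Hence $\PAS$ consists
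of the operators $Q=\PA+Z$ with $Z\in L(\cH)$, $Z(\cS)=\{0\}$ and
$R(Z)\subseteq\cN$. The subspace $\cN$ reduces $\PA$, which agrees with $Q$ on
$\cN$ and with $(1-P_\cN)Q$ on $\cN^\perp$. Therefore $\|\PA\|\le\|Q\|$. These
are the parametrization and the minimality property of
\cite[Theorem 3.6]{CMS1}.
\end{rem}

\section{Schur complements and compatible pairs}

In this section $A\ge0$. Put
$$
T=A^{1/2},\qquad \cM=T^{-1}(\cS^\perp)=T(\cS)^\perp,\qquad \Sigma=TP_\cM T .
$$
Clearly $0\le\Sigma\le A$ and $R(\Sigma)\subseteq\cS^\perp$. Since
$T(\cS)\perp\cM$ and $T(\cK)\subseteq\cM$,
\begin{equation}\label{key}
\Sigma=0\ \text{ on }\cS,\qquad \Sigma=A\ \text{ on }\cK .
\end{equation}
By a formula of Krein \cite{K} (see also \cite{AT}), $\Sigma$ is the
\emph{shorted operator}, or Schur complement, of $A$ to $\cS^\perp$: the
largest $X$ such that $0\le X\le A$ and $R(X)\subseteq\cS^\perp$. Indeed, any
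such $X$ vanishes on $\cS$, so
$$
\ip{X\xi}\xi=\inf_{s\in\cS}\ip{X(\xi-s)}{\xi-s}
\le\inf_{s\in\cS}\|T\xi-Ts\|^2=\|P_\cM T\xi\|^2=\ip{\Sigma\xi}\xi .
$$

\begin{teo}\label{schur}
Let $A\ge0$ and $\cE=\{E\in\cQ:\ker E=\cS\}$. The following are equivalent:
\begin{enumerate}
\item $(A,\cS)$ is compatible.
\item The set $\{E^*AE:E\in\cE\}$ has a least element.
\item $E^*AE\le A$ for some $E\in\cE$.
\item $\ker\Sigma=\cS+\ker A$, and $P_\cM AP_\cM\le\mu A$ for some $\mu>0$.
\item $\ker\Sigma=\cS+\ker A$, and $R(\Sigma)\subseteq R(A)$.
\item $\cS^\perp\subseteq R(A+\lambda(1-P))$ for some (equivalently, every)
$\lambda>0$.
\end{enumerate}
In this case $R(\Sigma)=R(A)\cap\cS^\perp$, the least element in 2 is $\Sigma$,
and $\Sigma=AE=E^*AE$ whenever $1-E\in\PAS$.
\end{teo}

\begin{proof}
{\bf 1 $\to$ 2, 4 and the last assertion:} Let $Q\in\PAS$ and $E=1-Q$. From
$R(Q)=\cS$ and $R(E)\subseteq\cK$ we get $P_\cM T=TE$. Hence
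$$
\Sigma=AE=E^*AE,\qquad P_\cM AP_\cM=TEE^*T\le\|E\|^2A .
$$
By \eqref{key}, $\Sigma=F^*\Sigma F\le F^*AF$ for all $F\in\cE$, and
$R(\Sigma)=A(\cK)=R(A)\cap\cS^\perp$. Also by \eqref{key}, $\Sigma$ vanishes on
$\cS+\ker A$. Conversely, if $\Sigma\xi=AE\xi=0$, then
$\xi=Q\xi+E\xi\in\cS+\ker A$.

\step{2 $\to$ 3} Let $E^*AE$ be the least element. If $\xi\notin\cS$ and
$\eta=(1-P)\xi$, the operator $F=1-P+\|\eta\|^{-2}\ip{\cdot}\eta P\xi$ belongs
to $\cE$ and fixes $\xi$. So $\|E\xi\|_A\le\|F\xi\|_A=\|\xi\|_A$. If
$\xi\in\cS$, then $E\xi=0$.

\step{3 $\to$ 1} For $\eta\in R(E)$, $s\in\cS$ and $t\in\mathbb C$,
$$
\|\eta\|_A=\|E(\eta+ts)\|_A\le\|\eta+ts\|_A .
$$
As $t$ is arbitrary, $\ip\eta s_A=0$. Thus $R(E)\subseteq\cK$ and
$\cH=\cS+\cK$.

\step{4 $\to$ 5} For every $\eta$ we have
$\|\Sigma\eta\|^2=\ip{P_\cM AP_\cM T\eta}{T\eta}\le\mu\|A\eta\|^2$. So, given
$\xi$, the functional $A\eta\mapsto\ip{\Sigma\eta}\xi$ is well defined and
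bounded on $R(A)$. By Riesz' theorem it has the form
$A\eta\mapsto\ip{A\eta}\zeta$, and then $\Sigma\xi=A\zeta$.

\step{5 $\to$ 1} Given $\xi$, write $\Sigma\xi=A\zeta$. This vector lies in
$\cS^\perp$, so $\zeta\in\cK$, and \eqref{key} gives $\Sigma(\xi-\zeta)=0$.
Therefore $\xi\in\cK+\cS+\ker A=\cS+\cK$.

\step{1 $\leftrightarrow$ 6} Fix $\lambda>0$ and let $B=A+\lambda(1-P)$. Since
$PB=PA$, we have $B^{-1}(\cS^\perp)=\cK$. By \eqref{key}, $B$ agrees with
$(\Sigma+\lambda)(1-P)$ on $\cK$, so
$$
R(B)\cap\cS^\perp=B(\cK)=(\Sigma+\lambda)(1-P)(\cK).
$$
Now $\Sigma+\lambda$ maps $\cS^\perp$ bijectively onto itself. Hence
$\cS^\perp\subseteq R(B)$ if and only if $(1-P)(\cK)=\cS^\perp$, which means
that $\cS+\cK=\cH$.
\end{proof}

\begin{rem}
Conditions 1--3 and the last assertion are Corollary 4.3 and Proposition 4.2 of
\cite{CMS1}. For injective $A$, the equivalence of 1, 4, 5 and 6 is Proposition
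5.5 of that paper. Injectivity was removed from 5 in \cite[Theorem 3.8]{CMS2}
and from 6 in \cite[Section IV]{ACM}. The identities \eqref{key} are also known
(see \cite[Section III]{ACM}), and the step $4\to5$ is the usual passage from
majorization to range inclusion \cite{Do}. The proof above dispenses with the
infimum and range theorems of Anderson and Trapp and with the reduced
solutions used in \cite{CMS1}. It also avoids the computation of the shorted
operator of $A+\lambda(1-P)$, on which both \cite{CMS1} and \cite{ACM} rely.
\end{rem}

\section{Compatible pairs: the closed range case}

Here we need only Section 2 and Lemma \ref{basic}.

\begin{teo}\label{closed}
Let $A\ge0$ have closed range. The following are equivalent:
\begin{enumerate}
\item $(A,\cS)$ is compatible.
\item $R(PAP)$ is closed.
\item $\cS+\ker A$ is closed.
\item $R(PA)$ is closed.
\item $\cS^\perp+R(A)$ is closed.
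\item $A(\cS)=R(AP)$ is closed.
\end{enumerate}
\end{teo}

\begin{proof}
{\bf 3 $\to$ 1:} The subspace $\cW=(\cS+\ker A)\ominus\ker A$ is closed in
$R(A)$, so by (b) it is a Hilbert space for $\ip\cdot\cdot_A$. Given
$\xi\in\cH$, Riesz' theorem provides $\omega\in\cW$ with
$\ip\cdot\xi_A=\ip\cdot\omega_A$ on $\cW$. Then $\xi-\omega$ is $A$-orthogonal
to $\cW+\ker A$, which contains $\cS$. Hence
$\xi\in\cW+\cK\subseteq\cS+\cK$, and Lemma \ref{basic} applies.

\step{1 $\to$ 5, 6} Let $Q\in\PAS$. The projection $Q^*$ has kernel
$\cS^\perp$, and $Q^*A=AQ$ shows that it maps $R(A)$ onto
$A(\cS)\subseteq R(A)$. Therefore
$$
\cS^\perp+R(A)=\{\xi\in\cH:\ Q^*\xi\in R(A)\},\qquad
A(\cS)=\{\xi\in R(A):\ Q^*\xi=\xi\},
$$
and both sets are closed.

\step{6 $\to$ 3} $\cS+\ker A$ is the preimage of $A(\cS)$ under $A$.

\step{5 $\to$ 3} The implication $3\to5$ is now proved for every positive
operator with closed range and every closed subspace. Apply it to the operator
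$P$ and the subspace $R(A)$. It says that if $R(A)+\ker P=R(A)+\cS^\perp$ is
closed, then so is $R(A)^\perp+R(P)=\ker A+\cS$.

\step{4 $\leftrightarrow$ 5} $\cS^\perp+R(A)$ is the orthogonal sum of
$\cS^\perp$ and $R(PA)$.

\step{2 $\leftrightarrow$ 4} Either condition forces $R(PAP)=R(PA)$. For 4 this
is Lemma \ref{basic}, because $4\to5\to3\to1$. For 2, note that
$\ip{PAP\xi}\xi=\|P\xi\|_A^2$ gives $\ker PAP=\ker AP$, whence
$R(PAP)\subseteq R(PA)\subseteq(\ker AP)^\perp=\overline{R(PAP)}$.
\end{proof}

\begin{rem}
The step $3\to1$ is the classical existence argument for abstract splines
\cite{At}; the link between splines and compatibility is the subject of
\cite{CMS3}. Obtaining a converse by passing to orthogonal complements is a
familiar device in the duality of closed sums, for which see \cite{De} and the
recent note \cite{BKM}. The symmetry between $(A,\cS)$ and $(P,R(A))$ appears
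in \cite[Theorem 7.1]{CMS1} and \cite[Proposition IV.3]{ACM} as a consequence
of Theorem \ref{closed}. The change made here is to use it inside the proof,
together with the two identities for $Q^*$. In this way the duality of closed
sums is no longer an input: it comes out as $3\leftrightarrow5$ when $A$ is an
orthogonal projection.
\end{rem}

\section{The case of an orthogonal projection}

We end with the norm computed in \cite[Proposition 7.2, Theorem 7.4]{CMS1},
which for complementary subspaces goes back to Pt\'ak \cite{Pt}. The expression
for $\PA$ used in the proof is found in \cite[Section 3]{CMS4}.

\begin{cor}
Let $A$ be an orthogonal projection, and suppose that $\cS\ne\{0\}$ and that
$\cS+\ker A$ is closed. If $P_0$ is the orthogonal projection onto
$\cS_0=\cS\ominus\cN$, then
$$
\|\PA\|=\bigl(1-\|(1-A)P_0\|^2\bigr)^{-1/2}.
$$
\end{cor}

\begin{proof}
If $\cS_0=\{0\}$, then $\PA=P$ and both sides equal $1$. Assume that
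$\cS_0\neq\{0\}$. Since $\ker PAP=\cS^\perp\oplus\cN$, Theorem \ref{closed} and
Lemma \ref{basic} give $R(PA)=R(PAP)=\cS_0$. By (b), $a=PAP|_{\cS_0}$ is
invertible on $\cS_0$. The operator $P_\cN+a^{-1}PA$ fixes the vectors of $\cN$
and of $\cS_0$ and vanishes on $\cK\ominus\cN$, so it equals $\PA$. From
$AP_\cN=0$ and $A^2=A$ we obtain
$$
\PA\PA^*=P_\cN+a^{-1}P_0 .
$$
As $0\le a\le1$, it follows that $\|\PA\|^2=\|a^{-1}\|=(1-\|1-a\|)^{-1}$.
Finally, $\|1-a\|=\|P_0(1-A)P_0\|=\|(1-A)P_0\|^2$.
\end{proof}

\end{document}
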